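\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}

\title{A short counting proof of the $k\log k$ approximation\\
to Aharoni's rainbow cycle conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hompe, Pelik\'anov\'a, Pokorn\'a and Spirkl proved that, for $k\ge2$, a simple $n$-vertex graph with $n$ color classes of at least $301k\log_2k$ edges each has a rainbow cycle of length at most $\lceil n/k\rceil$. We give a one-page proof by double counting, which shows that $4k\ln k+9k$ edges of each color suffice. The only graph-theoretic fact it uses is that a graph with at least as many edges as vertices contains a cycle.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and have at least one vertex. Edge-colorings need not be proper. A cycle is \emph{rainbow} if its edges have distinct colors.

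Let $G$ be a graph on $n$ vertices whose edges are colored with $n$ colors. Aharoni (see \cite{ADH}) conjectured that if every color class has at least $k$ edges, then $G$ has a rainbow cycle of length at most $\lceil n/k\rceil$. This would imply the Caccetta--H\"aggkvist conjecture \cite{CH}; see \cite{CGHI} for a survey. The first approximate version for general $k$ was the following.

\begin{theoremA}[Hompe, Pelik\'anov\'a, Pokorn\'a and Spirkl \cite{HPPS}]
Let $k\ge2$ be an integer, and let $G$ be a graph on $n$ vertices whose edges are colored with $n$ colors. If every color class has at least $301k\log_2k$ edges, then $G$ has a rainbow cycle of length at most $\lceil n/k\rceil$.
\end{theoremA}

\paragraph{Previous proofs and bounds.}
The proof in \cite{HPPS} is an induction with three intermediate claims. It relies on three substantial results: Shen's additive approximation to the Caccetta--H\"aggkvist conjecture \cite{Shen}, the Bollob\'as--Szemer\'edi bound on the girth of sparse graphs \cite{BS}, and the case $k=2$ of Aharoni's conjecture, due to DeVos et al.\ \cite{DeVos}. Later work obtained asymptotically stronger bounds by longer arguments.

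\begin{itemize}
\item Hompe and Spirkl \cite{HS} showed that classes of size $10^{11}k$ suffice. They use \cite{BS} and \cite{Shen}, together with the inequalities of Chernoff and Chebyshev.
\item For classes of size at least $r$, Hompe and Huynh \cite{HH} found a rainbow cycle of length at most $n/r+O(r^5\log^2r)$. They use \cite{BS} and another theorem of Shen on digraphs.
\item Hao, Lei, Liu and Xu \cite{HLLX} recently improved this to $n/r+5000$. Since necessarily $n>2r$, it follows that classes of size $2501k$ suffice. They use \cite{DeVos}, \cite{Shen}, part of the argument of \cite{HH}, and a weighted girth bound of Bollob\'as--Szemer\'edi type.
\end{itemize}

All four proofs separate the star-like color classes from the others, and apply a theorem on short directed cycles when almost every vertex is the center of such a class.

\paragraph{What is new.}
We give a self-contained proof with no induction, no digraphs and no case distinction. Every color class is treated in the same way. The proof also gives a better constant.

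\begin{theorem}\label{main}
Let $k\ge2$ be an integer, and let $G$ be a graph on $n$ vertices whose edges are colored with $n$ colors. If every color class has at least $4k\ln k+9k$ edges, then $G$ has a rainbow cycle of length at most $n/k$.
\end{theorem}

For $k\ge2$ we have $4k\ln k+9k\le(4\ln2+9)k\log_2k<12k\log_2k$. So Theorem~\ref{main} implies Theorem~A, even with $12$ in place of $301$. We do not recover the linear bounds of \cite{HLLX,HS}, although $4k\ln k+9k<2501k$ for all $k<e^{623}$.

\paragraph{The idea.}
If there is no short rainbow cycle, then a small set of vertices spans few colors and misses many. We count the small sets that span a given color according to the first edge of that color which they contain. The early edges of the color classes alone use up almost all of the permitted total. Each later edge, added to a set that misses its color, contributes a further set, and these push the total over the limit.

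\section{Proof of Theorem \ref{main}}

Put $s=\lceil4k\ln k\rceil$ and $r=s+9k$. By deleting edges, we may assume that every color has exactly $r$ edges. Since $rn\le\binom n2$, we have $n>2r>18k$.

Taking one edge of each color gives $n$ edges on $n$ vertices, so $G$ has a rainbow cycle. Let $g$ be the length of a shortest one, and suppose for a contradiction that $g>n/k$. Then $g>18$, so $t=\lfloor g/3\rfloor$ satisfies
\[
t+2<g,\qquad t\ge g/4,\qquad (t+1)(g-2t)\ge g^2/9 .
\]

A set of vertices \emph{spans} a color if it contains both ends of some edge of that color. It \emph{misses} the color if it is disjoint from every edge of that color. For a color $c$, let
\begin{align*}
A_c&=\text{the number of $(t+2)$-sets of vertices that span $c$},\\
B_c&=\text{the number of $t$-sets of vertices that miss $c$}.
\end{align*}

\paragraph{Step 1: few colors are spanned.}
Every $(t+2)$-set spans fewer than $t+2$ colors. Otherwise it would contain $t+2$ edges of distinct colors, and hence a rainbow cycle of length at most $t+2<g$. Therefore
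\begin{equation}\label{one}
\sum_cA_c<(t+2)\binom n{t+2}=n\binom{n-1}{t+1}.
\end{equation}

\paragraph{Step 2: many colors are missed.}
Given a $t$-set $T$, choose one edge of each color, taking an edge that meets $T$ whenever possible. The $n$ chosen edges contain a cycle, which is rainbow and so has at least $g$ edges. At most $2t$ edges of this cycle meet $T$, and each of the others has a color that $T$ misses. So $T$ misses at least $g-2t$ colors, and therefore
\begin{equation}\label{two}
\sum_cB_c\ge(g-2t)\binom nt .
\end{equation}

\paragraph{Step 3: counting by the first edge.}
Fix a color $c$ and list its edges as $e_1,\dots,e_r$, regarded as pairs of vertices. Let $a_i$ be the number of $(t+2)$-sets that contain $e_i$ but none of $e_1,\dots,e_{i-1}$. Then $A_c=a_1+\dots+a_r$. We bound $a_i$ from below in two ways.

\begin{itemize}
\item $a_i\ge\binom{n-1-i}{t}$. Indeed, since $G$ is simple, each of $e_1,\dots,e_{i-1}$ has an end outside $e_i$. Mark one such end for each of them. At least $n-1-i$ vertices outside $e_i$ are unmarked, and adding any $t$ of these to $e_i$ gives a set counted by $a_i$.
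\item $a_i\ge B_c$. Indeed, if a $t$-set $T$ misses $c$, then $T$ is disjoint from $e_i$, and $e_i$ is the only edge of color $c$ contained in $T\cup e_i$.
\end{itemize}

Use the first bound for $i\le s$, and the second for the remaining $9k$ values of $i$. Since $\binom{n-1-i}{t}=\binom{n-i}{t+1}-\binom{n-1-i}{t+1}$, the sum over $i\le s$ telescopes, and we get
\begin{equation}\label{three}
A_c\ge\binom{n-1}{t+1}-\binom{n-1-s}{t+1}+9kB_c .
\end{equation}

\paragraph{Conclusion.}
Sum \eqref{three} over the $n$ colors and apply \eqref{one} and \eqref{two}. The terms $n\binom{n-1}{t+1}$ cancel, leaving
\[
9k(g-2t)\binom nt<n\binom{n-1-s}{t+1}
\le\frac{n^2}{t+1}\binom{n-s}{t}
\le\frac{n^2}{t+1}\Bigl(1-\frac sn\Bigr)^{t}\binom nt .
\]
Since $s\ge4k\ln k$ and $t\ge g/4>n/(4k)$, we have $(1-s/n)^t\le e^{-st/n}\le1/k$. Hence
\[
kg^2\le9k(t+1)(g-2t)<n^2/k .
\]
Thus $g<n/k$, a contradiction. \qed

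\section*{Related ideas}

The proof uses no result from the literature, but each step has a precedent. Comparing the size of a random vertex set with the number of colors it spans, as \eqref{one} does in counting form, is the approach of Aharoni and Guo \cite{AG} for color classes that are matchings. Choosing the representative edges so that they meet a small set, as in Step~2, appears in \cite[Section~2]{HS} and \cite[Section~3]{HLLX}. The first bound in Step~3, summed over all $i$, says that among $n$-vertex graphs with $r<n$ edges, a star together with isolated vertices has the most independent sets of a given size. This is a special case of the Kruskal--Katona theorem; see \cite{CR}. The new ingredient is inequality \eqref{three}, which links spanning a color to missing it, whatever the shape of the color class.

\end{document}
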